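\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\title{A hyperk\"ahler structure on the cotangent bundle\\ of a spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Calabi's hyperk\"ahler metric on the cotangent bundle of $\CP^{n-1}$ can be obtained in three moves. First pass from projective space to the $\C^{*}$-bundle $\C^{n}\setminus 0$. Next observe that the cotangent bundle of the latter is an open subset of a hyperk\"ahler cone,
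\[
   T^{*}(\C^{n}\setminus 0)\subset \mathbb{H}^{n}.
\]
Finally take the hyperk\"ahler quotient by the circle \cite{HKLR}. By quite different means, Kronheimer \cite{Kr} showed that if $G$ is a compact Lie group with complexification $G^{c}$, then $T^{*}G^{c}$ has a complete hyperk\"ahler structure invariant under $G\times G$.

Projective space and the group $G^{c}$ are both \emph{spherical varieties}: a complex reductive group acts on each, in such a way that a Borel subgroup has an open orbit. Our aim is to extend Kronheimer's theorem to this whole class, and to show that it fails as soon as the Borel orbits are allowed to have codimension one.

Let $Y$ be a smooth complex variety and $\sigma$ the canonical holomorphic symplectic form of $T^{*}Y$. By a hyperk\"ahler structure on $T^{*}Y$ we always mean one, $(h,I,J,K)$, in which $I$ is the given complex structure and the K\"ahler forms satisfy
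\[
   \omega_{2}+i\omega_{3}=\sigma .
\]
If $G^{c}$ acts algebraically on $Y$, we call the structure \emph{invariant} when $h$ is preserved by $G\times S^{1}$, the circle acting by rotation of the fibres. The group $G$ then preserves $I$, $J$ and $K$. Our main result is the following.

\begin{proposition}\label{main}
Let $G$ be a compact Lie group and $Y$ a smooth quasi-projective spherical $G^{c}$-variety. Then $T^{*}Y$ carries an invariant hyperk\"ahler structure. Moreover:
\begin{itemize}
\item[\rm(a)] if $Y$ is projective, the restriction of $\omega_{1}$ to $Y$ can be taken in any $G$-invariant K\"ahler class;
\item[\rm(b)] if $Y$ is quasi-affine, the metric can be chosen so that every regular function on $T^{*}Y$ is bounded on every metric ball. If $Y$ is affine, such a metric is complete.
\end{itemize}
\end{proposition}

Kronheimer's theorem, completeness included, is the case of $G^{c}$ with its two-sided action. (We take $Y$ connected, but not $G$. For a disconnected group one treats the identity component and translates.) The point of the proposition is that the metric exists on all of $T^{*}Y$: near the zero section, existence holds for every real-analytic K\"ahler manifold, by Feix \cite{Fe} and Kaledin \cite{Ka}. Global structures were known for flag manifolds \cite{Bq}, for toric varieties \cite{BD} and for quotients of $G^{c}$ by reductive subgroups \cite{DaS}. Crooks and Mayrand \cite{CM} have recently treated the quotient by a maximal unipotent subgroup. Proposition~\ref{main} covers, among other things, all spherical homogeneous spaces, all wonderful varieties, and all smooth projective two-sided compactifications of $G^{c}$ itself.

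The proof, in the next section, follows the three moves above and gives no formula for the metric. It uses Kronheimer's metric, together with the recent theorem of Xu--Zhuang \cite{XZ} and Odaka \cite{Od}, following Namikawa--Odaka \cite{NO}, that the germ of a symplectic singularity is a hyperk\"ahler cone. We have to make that theorem global and equivariant. The singularities to which we apply it come from the minimal model program. This idea is used by Fu and Liu \cite{FL} for horospherical spaces, and by Kononenko \cite{Ko}, with logarithmic cotangent bundles and log canonical models as here, for group compactifications.

The known cases suggest that the cotangent bundle of every algebraic homogeneous space $G^{c}/H$ might be hyperk\"ahler. In the third section we disprove this. We give a homogeneous space, with Borel orbits of codimension one, whose cotangent bundle has no hyperk\"ahler structure, invariant or not.

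\section{Cones and quotients}

In order to take quotients we need to control a K\"ahler potential. Let $X$ be a smooth quasi-affine $G^{c}$-variety. Call an invariant hyperk\"ahler structure on $T^{*}X$ \emph{tame} if $\omega_{1}=\ddb\varphi$ for a smooth $(G\times S^{1})$-invariant function $\varphi\ge0$ such that
\begin{subequations}
\begin{gather}
   |d\varphi|^{2}\le C\varphi, \label{T1}\\
   \log|f|\le C_{f}(1+\sqrt{\varphi})\qquad\text{for each } f\in\C[T^{*}X]. \label{T2}
\end{gather}
\end{subequations}
Recall also that a normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form which extends regularly to a resolution. We shall prove three statements:
\begin{enumerate}
\item\label{one} \emph{if $X$ is smooth, quasi-affine and spherical, then $\C[T^{*}X]$ is finitely generated, and its spectrum has symplectic singularities and contains $(T^{*}X,\sigma)$ as an open subset;}
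\item\label{two} \emph{for such $X$ there is a tame hyperk\"ahler structure on $T^{*}X$;}
\item\label{three} \emph{if $Y$ is as in Proposition~\ref{main}, $\cL_{1},\dots,\cL_{k}$ are ample $G^{c}$-linearized line bundles on $Y$ ($k\ge1$) and $a_{j}>0$, then $T^{*}Y$ has an invariant hyperk\"ahler structure with $[\omega_{1}|_{Y}]=2\pi\sum a_{j}c_{1}(\cL_{j})$.}
\end{enumerate}

\subparagraph{Proof of (\ref{one}).}
We may suppose that $G$ is connected and $n=\dim X>0$. Let $\ell$ be the rank of the spherical variety $X$, and let $\Phi:T^{*}X\to(\g^{c})^{*}$ be the moment map. We use two standard facts.

First, the union of the orbits of codimension at most one in $X$ is an open subset of a smooth projective toroidal $G^{c}$-variety $\bar X$. The complement of the open orbit in $\bar X$ is a divisor $\sum\bar D_{i}$ with simple normal crossings. The vector fields from $\g^{c}$ generate the logarithmic tangent bundle, and each closed orbit is a component of an intersection of $\ell$ of the $\bar D_{i}$. See \cite[\S2]{BB} and \cite[\S\S29--30]{Ti}.

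Second, for general $p\in T^{*}X$, the connected stabilizer of $\Phi(p)$ acts on its orbit through $p$ by way of a torus. This orbit has dimension $\ell$ and is open in the fibre of $\Phi$. See \cite[\S3]{Kn} and \cite[\S8]{Ti}.

By the first fact the logarithmic cotangent bundle $W_{0}$ of $\bar X$ is closed in $\bar X\times(\g^{c})^{*}$, so $\Phi$ extends to a projective morphism on $W_{0}$. For each $\bar D_{i}$ which is the closure of a divisor of $X$, blow up the locus of covectors over $\bar D_{i}$ having zero residue along $\bar D_{i}$. Call the result $W$. For every $i$ let $D_{i}$ be the strict transform of $W_{0}|_{\bar D_{i}}$, and put $D=\sum D_{i}$.

Locally $\bar D_{i}=\{x_{i}=0\}$, a covector has a term $p_{i}\,dx_{i}/x_{i}$, and we are blowing up the origin of the $(x_{i},p_{i})$-plane. In the two charts, with $\xi_{i}=p_{i}/x_{i}$ and $u_{i}=x_{i}/p_{i}$, we have
\[
   dp_{i}\wedge\frac{dx_{i}}{x_{i}}=d\xi_{i}\wedge dx_{i}=dp_{i}\wedge\frac{du_{i}}{u_{i}},
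   \qquad D_{i}=\{u_{i}=0\}.
\]
Thus $W$ is smooth, $D$ has simple normal crossings, and $K_{W}+D\sim0$. Also $W\setminus D$ is the cotangent bundle of an open subset of $\bar X$ which agrees with $X$ outside codimension two. So
\[
   \C[T^{*}X]=\C[W\setminus D].
\]

Let $W\to S$ be the Stein factorization of $\Phi$. It is projective, and $S$ is affine of dimension $2n-\ell$. We claim that every stratum of $D$, meaning a component of an intersection of some of the $D_{i}$, dominates $S$. The image of a stratum in $W_{0}$ contains $W_{0}|_{O}$ for some closed orbit $O$, and this has dimension $2n-\ell$. It is therefore enough to find a point of $W_{0}|_{O}$ which is isolated in its fibre there. The residues give a map $W_{0}|_{O}\to\C^{\ell}$ with zero set $T^{*}O$, and this map is locally constant on the fibres of $\Phi$, since they are projective. On $T^{*}O$ the map $\Phi$ is the moment map of a flag manifold, which is generically finite by Richardson's theorem. So a general point of $T^{*}O$ will do.

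A general fibre $F$ of $W\to S$ is smooth, connected and projective, and by the second fact it is a toric variety. By generic smoothness the rank of $d\Phi$ is constant along $F$. On the symplectic manifold $W\setminus D$ this rank is the dimension of the $G^{c}$-orbit. Hence all torus orbits in $F\setminus D$ have the same dimension, and $F\cap D$ is the whole toric boundary. That boundary is the support of an effective ample divisor. Take such a divisor on the geometric generic fibre and add up its Galois conjugates. We obtain
\[
   B=\sum b_{i}D_{i},\qquad b_{i}>0,
\]
which is ample on the generic fibre. Replacing $B$ by a multiple, we make it free on the generic fibre. Since $S$ is affine and all strata dominate $S$, there is then an effective $B'\sim B$ containing no stratum of $D$. For small rational $\epsilon>0$ put
\[
   \Theta=D-\epsilon B+2\epsilon B'.
\]
The pair $(W,\Theta)$ is klt, and $K_{W}+\Theta\sim_{\mathbb{Q}}\epsilon B$ is big over $S$.

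By \cite[Theorem 1.2]{BCHM}, such a pair has a log canonical model over $S$. This model is $\Proj\bigoplus_{m}H^{0}(W,mB)$. It is of finite type, and it has rational singularities because it underlies a klt pair. The open subset on which the canonical section of $B$ is non-zero is the spectrum $Z$ of $\bigcup_{m}H^{0}(W,mB)=\C[T^{*}X]$. Since $T^{*}X$ is quasi-affine, it is open in $Z$ with complement of codimension at least two. So $\sigma$ extends to a symplectic form on $Z^{\reg}$, and $Z$ has rational Gorenstein singularities. By Namikawa's theorem \cite[Theorem 6]{Na}, these two properties imply that the singularities are symplectic (compare \cite[Proposition 3.4]{FL}).

\subparagraph{Proof of (\ref{two}).}
We begin by stating what we need of the local theory. Let $o$ be a point of a variety $(Z,\sigma)$ with symplectic singularities.
\begin{itemize}
\item[(C1)] There is an affine variety $Z_{0}$, whose coordinate ring has a positive real grading, with a symplectic form $\sigma_{0}$ of weight $2$ on $Z_{0}^{\reg}$, such that the formal germ of $(Z,\sigma)$ at $o$ is isomorphic to that of $(Z_{0},\sigma_{0})$ at its vertex. The cone $Z_{0}$ is K-polystable. See \cite[Theorem 6.2]{XZ} and \cite[Theorem 1.2, Corollary 1.3, \S4.1]{Od}. The resulting filtration of $\mathcal{O}_{Z,o}$ by weight comes from the minimizer of the normalized volume. As this is unique \cite{XZ1}, the filtration is preserved by all automorphisms of $(Z,o)$.
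\item[(C2)] On $Z_{0}^{\reg}$ there is a Ricci-flat K\"ahler cone metric $h_{0}$, whose radial field $r\partial_{r}$ generates the grading. Regular functions of weight $\lambda$ are $O(r^{\lambda})$, and regular $2$-forms of weight $2$ are parallel. See \cite{Li} and \cite[Theorem 1.1, Lemma 2.1]{Od}. (If $o$ is a smooth point, $h_{0}$ is Euclidean.)
\item[(C3)] In the group of graded automorphisms of $Z_{0}$, the isometries of $h_{0}$ form a maximal compact subgroup. This combines the Bando--Mabuchi and Matsushima theorems for singular cones; see \cite[Appendix]{DS} and \cite{HL,Li}.
\end{itemize}

\begin{lemma}\label{cone}
Let $\Gamma=G^{c}\times\C^{*}$ act on an affine variety $(Z,\sigma)$ with symplectic singularities, so that $G^{c}$ preserves $\sigma$ and $\C^{*}$ scales it with weight one. Suppose that $\Gamma$ fixes a point $o$ and that $\C[Z]^{\Gamma}=\C$. Then $Z^{\reg}$ has a $(G\times S^{1})$-invariant hyperk\"ahler metric with $\omega_{2}+i\omega_{3}=\sigma$. It has an invariant potential $\varphi$ with $|d\varphi|^{2}=2\varphi$, and every regular function is bounded by a polynomial in $\varphi$.
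\end{lemma}

\begin{proof}
Put $R=\C[Z]$. Since $R^{\Gamma}=\C$, the $\Gamma$-isotypic components of $R$ are finite-dimensional, as are those of any finitely generated equivariant $R$-module.

We first identify $Z$ with $Z_{0}$. By (C1) the completion $\hat R$ at $o$ has a $\Gamma$-invariant filtration by ideals $F^{\lambda}$ of finite codimension. It also has a derivation $E$ which preserves the filtration and acts as the scalar $\lambda$ on $\mathrm{gr}^{\lambda}$. These properties survive averaging over $G\times S^{1}$, so we may assume that $E$ commutes with $\Gamma$. On each $\hat R/F^{\lambda}$ it is diagonalizable, because it acts by distinct scalars on the graded pieces. An isotypic component of $R$ maps isomorphically onto the corresponding component of $\hat R/F^{\lambda}$ for all large $\lambda$. So $E$ preserves $R$ and is diagonalizable there. Its eigenspaces form a $\Gamma$-invariant grading which splits the filtration, whence
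\[
   R\cong\mathrm{gr}\,R=\C[Z_{0}].
\]
Under this identification the Poisson bracket of $\sigma_{0}$ is the lowest-weight part of the bracket of $\sigma$. Therefore $\sigma_{0}$ and $\sigma$ transform under $\Gamma$ by the same character.

We next match the two forms, by Moser's argument. Let $\mathcal{V}$ be the finite-dimensional space of closed regular $2$-forms on $Z^{\reg}$ with this character, and write $\dim Z=2n$. For $\tau\in\mathcal{V}$ the function $\tau^{n}/\sigma^{n}$ is invariant, so constant. The symplectic members of $\mathcal{V}$ thus form a Zariski-open set, which is connected. Let $e$ be the vector field generating $\C^{*}$. Given $\tau,\tau'\in\mathcal{V}$ with $\tau$ symplectic, define a vector field $w$ by $\iota_{w}\tau=\iota_{e}\tau'$. Then
\[
   L_{w}\tau=d\iota_{e}\tau'=\tau'.
\]
By normality $w$ is a derivation of $R$. Being $\Gamma$-invariant, it preserves the isotypic components and can be exponentiated. So the group of automorphisms of $Z$ commuting with $\Gamma$ has open orbits on the symplectic members of $\mathcal{V}$, and is transitive on them. After applying one of its elements we have $(Z,\sigma)=(Z_{0},\sigma_{0})$, with $\Gamma$ acting by graded automorphisms.

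By (C3) and the conjugacy of maximal compact subgroups, we can move $h_{0}$ by a graded automorphism so that it becomes $(G\times S^{1})$-invariant. The properties in (C2) are unaffected, so $\sigma$ is parallel. Define $J_{0}$ by $\mathrm{Re}\,\sigma=h_{0}(J_{0}\,\cdot,\cdot)$. It is parallel, skew and invertible, and it anticommutes with $I$. Set
\[
   P=(-J_{0}^{2})^{1/2},\qquad J=P^{-1}J_{0},\qquad h=h_{0}(P\,\cdot,\cdot).
\]
Then $(h,I,J,IJ)$ is hyperk\"ahler, with the same Levi-Civita connection as $h_{0}$ and with $\omega_{2}+i\omega_{3}=\sigma$. The group $G$ fixes $J_{0}$, and the circle replaces it by $e^{\theta I}J_{0}$, which has the same square. So $h$ is invariant. Finally $\nabla(r\partial_{r})$ is the identity, so $\varphi=\frac12h(r\partial_{r},r\partial_{r})$ has gradient $r\partial_{r}$ and Hessian $h$. It is a potential with $|d\varphi|^{2}=2\varphi$. It is comparable to $r^{2}$, since $P$ has constant eigenvalues, and (C2) gives the bound on regular functions.
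\end{proof}

We shall use the hyperk\"ahler quotient of \cite{HKLR} in the following form. For the role of growth conditions such as \eqref{T2} in checking its hypothesis, compare Mayrand \cite{Ma}.

\begin{lemma}\label{quot}
Let $L$ be a compact group and $N\to Q$ a $G^{c}$-equivariant principal $L^{c}$-bundle. Suppose $T^{*}N$ has a hyperk\"ahler structure and a potential $\varphi$, both invariant under $G\times L\times S^{1}$. Let $\chi:L^{c}\to\R$ be a continuous homomorphism, and suppose that
\[
   \hat\varphi(m)=\min_{l\in L^{c}}\bigl(\varphi(lm)-\chi(l)\bigr)
\]
exists for every $m$. Then $T^{*}Q$ has an invariant hyperk\"ahler structure, and the pull-back of its form $\omega_{1}$ to $N\times_{Q}T^{*}Q\subset T^{*}N$ is $\ddb\hat\varphi$.
\end{lemma}

\begin{proof}
The set $N\times_{Q}T^{*}Q$ is the zero set of the complex moment map $\mu_{c}$ of $L^{c}$. The derivative of $\varphi(lm)-\chi(l)$ at $l=1$, in the imaginary directions, is a multiple of a moment map $\mu_{1}$ for $\omega_{1}$. As the action is free, this function of $l$ is strictly convex on the symmetric space $L\backslash L^{c}$. It has a minimum, so each $L^{c}$-orbit meets $\mu_{1}^{-1}(0)$ in exactly one $L$-orbit, and $\hat\varphi$ is smooth. The hyperk\"ahler quotient is therefore all of $\mu_{c}^{-1}(0)/L^{c}=T^{*}Q$, with its canonical holomorphic form, and $G\times S^{1}$ acts on it by isometries.

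Along $\mu_{1}^{-1}(0)$ the functions $\hat\varphi\le\varphi$ agree to first order. So $\ddb\hat\varphi$ and $\omega_{1}$ have the same restriction to that set. Since $\hat\varphi(lm)=\hat\varphi(m)+\chi(l)$ and $\chi$ is pluriharmonic, $\ddb\hat\varphi$ descends to $T^{*}Q$, where it must be the reduced form.
\end{proof}

The last ingredient is that \emph{Kronheimer's structure on $T^{*}G^{c}$ is tame}, for the group $G\times G$. It is enough to check this on the identity component. In \cite{Kr} this is the moduli space of solutions $A_{0},\dots,A_{3}:[0,1]\to\g$ of Nahm's equations, with the $L^{2}$ metric, and the circle rotates $\beta=\frac12(A_{2}+iA_{3})$. An invariant potential is
\[
   \varphi=\int_{0}^{1}\Bigl(|A_{1}|^{2}+\tfrac12|A_{2}|^{2}+\tfrac12|A_{3}|^{2}\Bigr)\,ds
\]
(see \cite{DaS,Ma}), and it satisfies \eqref{T1} with $C=4$. Up to a constant rescaling of the fibres, a solution corresponds to the point $(u(1),\eta)\in G^{c}\times\g^{c}$, where
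\[
   \frac{du}{ds}=-(A_{0}+iA_{1})u,\qquad u(0)=1,\qquad \eta=u(s)^{-1}\beta(s)u(s).
\]
In a faithful unitary representation this gives $|u(s)^{\pm1}|\le e^{C\sqrt\varphi}$. Evaluating $\eta$ at a point where $|\beta(s)|\le C\sqrt\varphi$, we get a bound of the same kind for $\eta$. Hence \eqref{T2} holds.

Now let $X$ be as in (\ref{two}). The ring $\C[X]$ is a quotient of $\C[T^{*}X]$, so it is finitely generated by (\ref{one}). Its spectrum $X^{a}$ is normal and contains $X$ with complement of codimension at least two. There are no non-constant invariant functions on $X^{a}$. By Luna's slice theorem \cite{Lu}, such an affine variety has the form
\[
   X^{a}=G^{c}\times_{L^{c}}V,
\]
where $L\subset G$ is a closed subgroup and $V$ is an affine $L^{c}$-variety whose only closed orbit is a point $o$. This $V$ is connected and normal. Put $X'=X\cap V$. Then $X'$ is smooth and quasi-affine, $X=G^{c}\times_{L^{c}}X'$ and $\C[X']=\C[V]$. It is also spherical for $L^{c}$. Indeed, choose a Borel subgroup of $G^{c}$ whose open orbit meets $X'$; its intersection with $L^{c}$ is solvable and has an open orbit in $X'$.

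By (\ref{one}), $Z=\Spec\C[T^{*}X']$ has symplectic singularities. Its ring is graded by degree in the fibres, with $\C[V]$ in degree zero. So $L^{c}\times\C^{*}$ fixes the point $o\in V\subset Z$ and has only constant invariants. Lemma~\ref{cone} gives a tame structure on $T^{*}X'\subset Z^{\reg}$. (If $X'$ is a point there is nothing to do.)

Put $N=G^{c}\times X'$, and give $T^{*}N$ the product of this structure with Kronheimer's. The product is tame. The potential of $T^{*}G^{c}$ is proper, by \eqref{T2}, so Lemma~\ref{quot} applies to $N\to X$ with $\chi=0$. We obtain an invariant structure on $T^{*}X$ with potential $\hat\varphi$. The zero set of the moment maps is a Riemannian submersion over $T^{*}X$, and on it $\hat\varphi=\varphi$; so \eqref{T1} is inherited. A regular function on $T^{*}X$ lifts to
\[
   \mu_{c}^{-1}(0)\cong G^{c}\times(\mathfrak{l}^{c})^{\perp}\times T^{*}X',
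\]
which is an algebraic retract of $T^{*}N$. It therefore extends to a regular function on $T^{*}N$, and \eqref{T2} is inherited too. This proves (\ref{two}).

\subparagraph{Proof of (\ref{three}).}
Let $X\to Y$ be the fibre product of the bundles $\cL_{j}^{-1}\setminus0$, a principal bundle for $T^{c}=(\C^{*})^{k}$. It is spherical for $G^{c}\times T^{c}$. It is quasi-affine, because the pull-back of $\cL_{1}$ is both ample and trivial. By (\ref{two}), $T^{*}X$ has a tame structure for the group $G\times T$. Take
\[
   \chi(t)=\sum a_{j}\log|t_{j}|^{2}.
\]
Let $m\in T^{*}X$ lie over $y\in Y$. For some $d>0$ there is a section of $\cL_{j}^{d}$ not vanishing at $y$. It defines a regular function $f_{j}$ with $f_{j}(tm)=t_{j}^{d}f_{j}(m)\ne0$. From \eqref{T2} we get
\[
   \varphi(tm)\ge c\sum_{j}\bigl(\max\{0,\log|t_{j}|\}\bigr)^{2}-C,
\]
with $c>0$ and $C$ depending on $m$. As all $a_{j}$ are positive, $\varphi(tm)-\chi(t)$ tends to $+\infty$ at infinity in $T^{c}$. Lemma~\ref{quot} now gives an invariant structure on $T^{*}Y$.

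To find its class, choose hermitian metrics on the $\cL_{j}^{-1}$. The function $\hat\varphi-\sum a_{j}\log\|x_{j}\|^{2}$ on the zero section $X$ descends to $Y$, and $\ddb\log\|x_{j}\|^{2}$ descends to a form representing $2\pi c_{1}(\cL_{j})$. This proves (\ref{three}).

\medskip
We can now deduce Proposition~\ref{main}. An ample line bundle on $Y$ has a power which is linearized for the identity component of $G^{c}$. The tensor product of the translates of this power, one for each component, is ample and $G^{c}$-linearized. So (\ref{three}) gives existence. If $Y$ is projective then, being rational, it has $h^{2,0}=0$, and every K\"ahler class is a positive combination of ample classes. For an invariant class we average over the components of $G$, and (\ref{three}) gives (a). For (b) take a tame structure. By \eqref{T1} the function $\sqrt{1+\varphi}$ is Lipschitz, so by \eqref{T2} regular functions are bounded on balls. If $T^{*}Y$ is affine, balls are then relatively compact, and the metric is complete.

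\subparagraph{Remarks.}
(A) Completeness cannot be required for all $Y$. Take $Y=\C^{2}\setminus0$, with $G$ the diagonal $2$-torus. If $T^{*}Y$ had a complete invariant structure, Bielawski's classification \cite{Bi} would identify $T^{*}Y/G$ with $\R^{3}\times\R^{3}$. The fixed sets of the two coordinate circles would become subspaces $\{a\}\times\R^{3}$ and $\R^{3}\times\{b\}$. These meet, whereas $G$ has no fixed point. We have not determined which non-affine $Y$ allow a complete metric.

(B) The minimum in the proof of (\ref{three}) exists for every $m$. Reducing at a non-zero value of $\mu_{c}$ therefore gives $G$-invariant hyperk\"ahler structures on the twisted cotangent bundles of $Y$, for all twists in the complex span of the $c_{1}(\cL_{j})$.

\section{A space of complexity one}

The \emph{complexity} of a $G^{c}$-variety is the least codimension of an orbit of a Borel subgroup, so that spherical varieties are those of complexity zero. Take $G=\mathrm{SU}(2)^{5}$, fix distinct complex numbers $a_{1},\dots,a_{5}$, and put
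\[
   U=\Bigl\{\,u\in\C^{5}\Bigm|\sum u_{i}=\sum a_{i}u_{i}=0\,\Bigr\},\qquad
   H=\biggl\{\,\begin{pmatrix}t&t^{-1}u_{i}\\0&t^{-1}\end{pmatrix}_{1\le i\le5}\biggm| t\in\C^{*},\ u\in U\,\biggr\}.
\]
On the open cell $\C^{5}$ of the flag manifold $(\CP^{1})^{5}$, the group $H$ acts by dilations and by translations along $U$. Its general orbits have dimension four. So $Y=G^{c}/H$ has complexity one.

\begin{proposition}\label{counter}
For this homogeneous space $Y$, there is no K\"ahler metric on $T^{*}Y$ in which $\sigma$ has bounded norm. In particular $T^{*}Y$ has no hyperk\"ahler structure with $\omega_{2}+i\omega_{3}=\sigma$.
\end{proposition}

\subparagraph{Remarks.}
(A) Since $Y$ is quasi-projective, hyperk\"ahler metrics do exist near the zero section \cite{Fe,Ka}. The obstruction lies at infinity in the fibres.

(B) Unipotent groups of this shape go back to Nagata's counterexample to Hilbert's fourteenth problem \cite{Ng}. Five factors are used so that the curve $\Sigma$ below is hyperbolic.

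\begin{proof}[Proof of Proposition~\ref{counter}]
Suppose that $\omega$ is a K\"ahler form on $T^{*}Y$ such that
\begin{equation}\label{bounded}
   |\sigma(\xi,\xi')|\le C\bigl(|\xi|^{2}+|\xi'|^{2}\bigr)
\end{equation}
for all tangent vectors $\xi$, $\xi'$. The left-hand side is invariant under $G\times S^{1}$ and the right-hand side is linear in $\omega$. By averaging, we may assume that $\omega$ is invariant. We shall find a surface on which a potential for $\omega$ grows too slowly for \eqref{bounded} to hold.

Let $\mathcal{P}\cong G^{c}\times\mathfrak{h}^{\perp}$ be the set of covectors on $G^{c}$ which annihilate the orbits of $H$ acting on the right, so that $T^{*}Y=\mathcal{P}/H$. It is Stein and has the homotopy type of $(S^{3})^{5}$. Hence $\omega$ pulls back to $\ddb\psi$ for a smooth $(G\times S^{1})$-invariant function $\psi$. An invariant pluriharmonic function on $\mathcal{P}$ is the real part of a holomorphic function, which we may average. That function is then invariant under $G^{c}\times\C^{*}$, and so is constant. Thus each element of $H$ changes $\psi$ by a constant. These constants form a homomorphism $H\to\R$, which vanishes on $U=[H,H]$ and so equals $c\log|t|$ for some $c\in\R$.

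Write $(x_{i},y_{i})$ for the bottom row of the $i$-th factor of $g\in G^{c}$. The group $H$ acts by
\[
   (x_{i},y_{i})\mapsto\bigl(tx_{i},\;t^{-1}(y_{i}+u_{i}x_{i})\bigr).
\]
The right-invariant $1$-form $\theta=\sum(y_{i}\,dx_{i}-x_{i}\,dy_{i})$ therefore annihilates the $H$-orbit through $g$ exactly when
\begin{equation}\label{locus}
   \sum u_{i}x_{i}^{2}=0\quad(u\in U),\qquad \sum x_{i}y_{i}=0 .
\end{equation}
The first equations define a subset $\Sigma\subset\CP^{4}$. They say that $x_{i}^{2}$ is an affine function of $a_{i}$, so at most one $x_{i}$ vanishes at a point of $\Sigma$. A non-zero $u\in U$ has at least three non-zero entries, so the map $u\mapsto(u_{i}x_{i})$ is injective. It follows that $\Sigma$ is a smooth complete intersection of three quadrics, a curve of genus five. The image of this map is the conormal space of the cone over $\Sigma$.

If \eqref{locus} holds and $x\ne0$, the covector $\sum y_{i}\,dx_{i}$ on the cone descends to a covector $\eta\in T^{*}_{[x]}\Sigma$. The pairs $(x,y)$ which yield a given $\eta$ form a single free $H$-orbit. When $\eta\ne0$, no row $(x_{i},y_{i})$ vanishes: for if $x_{i}=0$ then $\partial/\partial x_{i}$ spans the tangent line of $\Sigma$, and so $y_{i}\ne0$. Each row can then be completed to an element of $\mathrm{SL}(2,\C)$ in an affine line of ways.

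Let $N\subset Y$ be the set of cosets $gH$ satisfying \eqref{locus} with $x\ne0$ and $\eta\ne0$. For $b\in\C^{5}$ and $w\in\C^{*}$, let $\tau_{b}$ and $m_{w}$ be left translation by
\[
   \begin{pmatrix}1&b_{i}\\0&1\end{pmatrix}_{i}\qquad\text{and}\qquad
   \begin{pmatrix}w^{-1/2}&0\\0&w^{1/2}\end{pmatrix}_{i}
\]
respectively. (The sign of the square root is immaterial, since $-1\in H$.) We have shown that the $\tau_{b}$ make $\eta:N\to T^{*}\Sigma\setminus0$ a principal $\C^{5}$-bundle. Moreover
\begin{equation}\label{relations}
   \eta\circ m_{w}=w\eta,\qquad m_{w}\tau_{b}=\tau_{b/w}\,m_{w}.
\end{equation}

The form $\theta$ defines a holomorphic map $j:N\to T^{*}Y$. On the locus \eqref{locus} we have $\theta=2\sum y_{i}\,dx_{i}$, so
\begin{equation}\label{pullback}
   j^{*}\sigma=2\,\eta^{*}\sigma_{\Sigma},
\end{equation}
where $\sigma_{\Sigma}$ is the canonical form of $T^{*}\Sigma$. The function $\psi(\theta_{g})-c\log|x|$ descends to a function $v$ on $N$, and
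\begin{equation}\label{potential}
   j^{*}\omega=\ddb v+\nu,
\end{equation}
where $\nu$ is pulled back from a smooth form on $\Sigma$. For $|w|=1$ the translation $m_{w}$ comes from $G$ and multiplies $\theta$ by $w$, so it preserves $v$. By \eqref{potential}, $v(m_{w}p)$ is then a convex function of $\log|w|$ for each $p\in N$. We claim that
\begin{equation}\label{growth}
   |v(m_{w}p)|\le C(1+\log|w|)\qquad(|w|\ge1),
\end{equation}
uniformly for $p$ in a compact set. The lower bound follows from convexity.

For the upper bound, uniformize $\Sigma$ by the unit disc $\Delta$, and normalize the hyperbolic metric so that $|d\zeta|=1-|\zeta|^{2}$. Since $T^{*}\Delta\setminus0$ is Stein, its projection to $T^{*}\Sigma\setminus0$ has a holomorphic lift to $N$. Choose a compact set $\mathcal{K}$ of automorphisms of $\Delta$ such that the covectors $\gamma_{*}(d\zeta|_{0})$, $\gamma\in\mathcal{K}$, project onto the unit cotangent bundle of $\Sigma$. Lifting the covectors $\gamma_{*}(d\zeta|_{\zeta})$, we obtain a compact family of holomorphic discs
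\[
   f_{\gamma}:\{|\zeta|\le\tfrac12\}\to N,\qquad |\eta(f_{\gamma}(\zeta))|=1-|\zeta|^{2}.
\]
Every point of $N$ with $|\eta|=\rho$ can be written as $\tau_{b}m_{\rho}f_{\gamma}(0)$. In particular, for $|\zeta|=\frac12$,
\[
   f_{\gamma}(\zeta)=\tau_{b'}\,m_{3/4}\,f_{\gamma'}(0),
\]
where $|b'|\le C_{0}$ by compactness. Define the locally bounded function
\[
   M(\rho,R)=\max\{\,v(\tau_{b}m_{\rho}f_{\gamma}(0))\mid |b|\le R,\ \gamma\in\mathcal{K}\,\}.
\]
The disc $\tau_{b}m_{\rho}f_{\gamma}$ has the same projection to $\Sigma$ as $f_{\gamma}$. By \eqref{potential}, the Laplacian of $v$ along it has a lower bound independent of $b$, $\rho$ and $\gamma$. By \eqref{relations}, its boundary points are of the form $\tau_{b+b'/\rho}\,m_{3\rho/4}\,f_{\gamma'}(0)$. The maximum principle gives
\[
   M(\rho,R)\le M\bigl(\tfrac34\rho,\;R+C_{0}/\rho\bigr)+C_{1}.
\]
Starting from $\rho>1$, iterate this until the first argument lies in $(\frac34,1]$. That takes $O(1+\log\rho)$ steps. The increments of the second argument form a geometric series of sum at most $4C_{0}$. So $M(\rho,R)\le C_{R}(1+\log\rho)$, and together with \eqref{relations} this proves \eqref{growth}.

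Finally, fix $\gamma$ and consider the holomorphic map $(\zeta,z)\mapsto m_{\exp z}f_{\gamma}(\zeta)$, for $s=\mathrm{Re}\,z\ge0$. Let $\tilde v$ be the pull-back of $v$. By \eqref{pullback}, $\sigma$ pulls back to $\pm2e^{z}\,dz\wedge d\zeta$. So \eqref{bounded} and \eqref{potential} give
\[
   e^{s}\le C\bigl(1+\tilde v_{z\bar z}+\tilde v_{\zeta\bar\zeta}\bigr),
\]
while $|\tilde v|\le C(1+s)$ by \eqref{growth}. Multiply the displayed inequality by a fixed non-negative bump function, translated so as to be centred at $(\zeta,z)=(0,s_{0})$, and integrate by parts. The result is $e^{s_{0}}\le C(1+s_{0})$ for all large $s_{0}$, which is false.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bi} R.~Bielawski, \emph{Complete hyper-K\"ahler $4n$-manifolds with a local tri-Hamiltonian $\R^{n}$-action}, Math. Ann. \textbf{314} (1999).

\bibitem{BD} R.~Bielawski and A.~Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000).

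\bibitem{BB} F.~Bien and M.~Brion, \emph{Automorphisms and local rigidity of regular varieties}, Compositio Math. \textbf{104} (1996).

\bibitem{Bq} O.~Biquard, \emph{Sur les \'equations de Nahm et la structure de Poisson des alg\`ebres de Lie semi-simples complexes}, Math. Ann. \textbf{304} (1996).

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{CM} P.~Crooks and M.~Mayrand, \emph{Universal hyperk\"ahler implosion and the cotangent bundle of the basic affine space}, arXiv:2612.46919.

\bibitem{DaS} A.~Dancer and A.~Swann, \emph{Hyperk\"ahler metrics associated to compact Lie groups}, Math. Proc. Cambridge Philos. Soc. \textbf{120} (1996).

\bibitem{DS} S.~Donaldson and S.~Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom. \textbf{107} (2017).

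\bibitem{Fe} B.~Feix, \emph{Hyperk\"ahler metrics on cotangent bundles}, J. Reine Angew. Math. \textbf{532} (2001).

\bibitem{FL} B.~Fu and J.~Liu, \emph{The affine closure of cotangent bundles of horospherical spaces}, arXiv:2502.06383.

\bibitem{HL} J.~Han and C.~Li, \emph{On the Yau--Tian--Donaldson conjecture for generalized K\"ahler--Ricci soliton equations}, Comm. Pure Appl. Math. \textbf{76} (2023).

\bibitem{HKLR} N.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987).

\bibitem{Ka} D.~Kaledin, \emph{Hyperk\"ahler structures on total spaces of holomorphic cotangent bundles}, arXiv:alg-geom/9710026.

\bibitem{Kn} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994).

\bibitem{Ko} N.~Kononenko, \emph{Affinizations of cotangent bundles of reductive group compactifications}, arXiv:2612.34489.

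\bibitem{Kr} P.~B.~Kronheimer, \emph{A hyperk\"ahler structure on the cotangent bundle of a complex Lie group} (1988), arXiv:math/0409253.

\bibitem{Li} C.~Li, \emph{Notes on weighted K\"ahler--Ricci solitons and application to Ricci-flat K\"ahler cone metrics}, arXiv:2107.02088.

\bibitem{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973).

\bibitem{Ma} M.~Mayrand, \emph{Kempf--Ness type theorems and Nahm equations}, J. Geom. Phys. \textbf{136} (2019).

\bibitem{Ng} M.~Nagata, \emph{On the fourteenth problem of Hilbert}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960.

\bibitem{Na} Y.~Namikawa, \emph{Extension of $2$-forms and symplectic varieties}, J. Reine Angew. Math. \textbf{539} (2001).

\bibitem{NO} Y.~Namikawa and Y.~Odaka, \emph{Canonical torus action on symplectic singularities}, arXiv:2503.15791.

\bibitem{Od} Y.~Odaka, \emph{Symplectic singularity as hyperK\"ahler cone}, arXiv:2610.35510.

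\bibitem{Ti} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.

\bibitem{XZ1} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021).

\bibitem{XZ} C.~Xu and Z.~Zhuang, \emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}, with an appendix by H.~Guenancia, arXiv:2606.02401.

\end{thebibliography}

\end{document}
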